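\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{algo}[proposition]{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\LL}{\mathbf L}
\newcommand{\CC}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\,\mathrm d}
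\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\osc}{osc}

\title{Well-posedness, stability and sharp error estimates\\ for scalar balance laws on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the initial boundary value problem for a scalar balance law on a bounded Lipschitz domain, in any space dimension, with initial and boundary data in $\LL^\infty\cap\BV$. The entropy solution is shown to have bounded variation and to depend Lipschitz continuously on the flux, on the source and on the data. In $\R^3$, the bound on the total variation fails if the Lipschitz regularity of the boundary is replaced by any weaker modulus of continuity. We also prove that a Lax--Friedrichs scheme and the vanishing viscosity method converge in $\LL^1$ with the optimal order $1/2$. The main tool is a Kuznetsov type estimate, obtained by tripling the space variable.

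\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35L04, 35L65, 65M12, 65M15}
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be open and bounded, and let $T>0$. This paper deals with the Initial Boundary Value Problem (IBVP)
\begin{equation}\label{eq:ibvp}
\left\{\begin{array}{l@{\qquad}l}
\partial_tu+\Div f(t,x,u)=g(t,x,u), & (t,x)\in Q=\,]0,T[\,\times\Omega,\\
u(0,x)=u_o(x), & x\in\Omega,\\
u(t,x)=u_b(t,x), & (t,x)\in\Sigma=\,]0,T[\,\times\partial\Omega,
\end{array}\right.
\end{equation}
where $\Div f(t,x,u)=\dv f(t,x,u)+\partial_uf(t,x,u)\cdot\nabla u$.

When $\Omega$ is an interval, Rossi~\cite{Rossi} proved that data in $\LL^\infty\cap\BV$ yield a unique solution in $\LL^\infty\cap\BV$, which is stable under changes of $f$ and $g$. Our purpose is to prove both statements on every Lipschitz domain, in every dimension, and to determine the order of convergence of the usual approximations.

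The $\BV$ theory of~\eqref{eq:ibvp} goes back to Bardos, le Roux and N\'ed\'elec~\cite{BLN}. Its extension to nonzero boundary data in~\cite[Theorem~2.7]{CR} asks for $\CC^{3,\alpha}$ regularity of $\partial\Omega$ and $u_b$, and for $u_b(0,\cdot)=0$. Ohlberger and Vovelle~\cite{OV} work with $\BV$ data and solutions for conservation laws on convex polygonal domains. The $\LL^\infty$ theory of Otto~\cite{Otto}, developed in~\cite{Martin,Vovelle}, allows for rough data but gives no control of the total variation. On a general Lipschitz domain two difficulties arise. The estimates of~\cite{BLN,CR} involve the curvature of $\partial\Omega$, which need not be a measure. Moreover, every characteristic that grazes a nonconvex boundary may start a new discontinuity.

Stability with respect to the flux is classical for the Cauchy problem, see~\cite{BP,CMR}. With a boundary, the results known to us are one dimensional~\cite{CR2,Rossi} or concern linear equations with $u_b=0$, see the references in~\cite{Rossi}. Theorem~\ref{thm:stab} below covers the general case. Its boundary term is optimal, and is smaller than that of~\cite{Rossi} also when $d=1$.

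As to error estimates, Kuznetsov~\cite{Kuz} obtained the order $1/2$ for the Cauchy problem. In bounded domains this order is known in special cases, such as upwind schemes for monotone fluxes in one dimension~\cite{BR} and for linear transport~\cite{AB}. For general fluxes in several dimensions, the best orders we know of are $1/3$ for the vanishing viscosity method with smooth domain and data, due to Droniou, Imbert and Vovelle~\cite{DIV}, and $1/6$ for finite volume schemes~\cite{OV}. Theorem~\ref{thm:rate} shows that a Lipschitz boundary causes no loss with respect to the Cauchy problem.

Our method is the following. We extend two approximate solutions outside $\Omega$ by the boundary datum. We then compare the value of the first at $x$ with \emph{two} values of the second, taken at points $y$ and $z$ on opposite sides of $x$. If $x\in\partial\Omega$, then $z\notin\Omega$. The mean of the two Kru\v zkov entropies is then, up to a constant, one of Otto's boundary entropies~\cite{Otto}, and the boundary term is small. Integrating in $y$ and $z$ gives Kuznetsov's functional on the whole space, with an even kernel. Semi-entropies and one-sided kernels are used at the boundary in~\cite{Carrillo,Vovelle}, and the doubling of variables is used to bound the total variation in~\cite{CMR}. The new point here is the pairing of two opposite kernels.

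Section~\ref{sec:MR} lists the assumptions and states the results. Section~\ref{sec:ex} introduces the numerical scheme, proves the key estimate and deduces existence and uniqueness. The proofs of the main results are completed in Section~\ref{sec:proofs}.

\section{Main Results}\label{sec:MR}

We write $X=(t,x)$, $Y=(s,y)$ and $Q_\tau=\,]0,\tau[\,\times\Omega$. The gradient in $x$ is $\nabla$, the gradient in $(t,x)$ is $D$, and $\nu$ is the exterior normal to $\Omega$. Integrals over $\partial\Omega$ and $\Sigma$ refer to the surface measure. The closed interval with endpoints $r$ and $r'$ is $\cI(r,r')$. With $\sgn0=0$, set
\[
r^\pm=\max\{\pm r,0\},\qquad \sgn^\pm r=\frac{\sgn r\pm1}2,\qquad
q^\pm(X,u,k)=\sgn^\pm(u-k)\bigl(f(X,u)-f(X,k)\bigr),
\]
and $q=q^++q^-$. Standard facts on $\BV$ functions (traces, the Gauss--Green and coarea formulas, the Poincar\'e inequality) can be found in~\cite{AFP}. Our assumptions are these.
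\begin{description}
\item[($\boldsymbol\Omega$)] $\partial\Omega$ is covered by open boxes $O_1,\dots,O_p$ such that, in suitable orthonormal coordinates $(x',x_d)$, $O_i=O_i'\times\,]-r_i,r_i[$ and $\Omega\cap O_i=\{x\in O_i: x_d>\gamma_i(x')\}$. Here $|\gamma_i|\le r_i/2$ and $\gamma_i$ is Lipschitz continuous with constant $L_\Omega$.
\item[(f)] $f\in\CC^2(\R^{1+d}\times\R;\R^d)$, and $\partial_uf$, $\partial_u\dv f$ are bounded.
\item[(g)] $g\in\CC^1(\R^{1+d}\times\R;\R)$, and $\partial_ug$ is bounded.
\item[(D)] $u_o\in(\LL^\infty\cap\BV)(\Omega)$ and $u_b\in(\LL^\infty\cap\BV)(\Sigma)$.
\end{description}
The last condition means that each $b_i(t,x')=u_b(t,x',\gamma_i(x'))$ is bounded and has bounded variation on $]0,T[\,\times O_i'$. We call $\tv(u_b)$ the sum of these variations. Define $L_f=\|\partial_uf\|_{\LL^\infty}$ and
\begin{gather*}
\mathcal C_1=\|(g-\dv f)(\cdot,\cdot,0)\|_{\LL^\infty(Q)},\qquad
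\mathcal C_2=\|\partial_u(g-\dv f)\|_{\LL^\infty(Q\times\R)},\\
\cU(t)=\bigl(\max\{\|u_o\|_{\LL^\infty},\|u_b\|_{\LL^\infty}\}+\mathcal C_1t\bigr)e^{\mathcal C_2t},\qquad
\bar\cU=\cU(T)+1,\\
\cD=1+\tv(u_o)+\tv(u_b).
\end{gather*}
The letters $C$ and $c$ denote positive constants. They may depend on $\Omega$, $T$, $\bar\cU$, on the bounds in \textbf{(f)} and \textbf{(g)}, and on the local $\CC^2$ norms of $f$ and $\CC^1$ norms of $g$. Where relevant, they also depend on the parameters $M$, $\alpha$, $\lambda$ introduced below. They never depend on $\cD$.

For a bounded function $v$, $k\in\R$, $\tau\in\,]0,T]$ and a test function $\phi$, let
\begin{equation}\label{eq:M}
\begin{aligned}
\cM^\pm_k(v,\phi,\tau)={}&\int_{Q_\tau}\Bigl\{(v-k)^\pm\partial_t\phi+q^\pm(X,v,k)\cdot\nabla\phi\\
&\qquad\quad+\sgn^\pm(v-k)\bigl(g(X,v)-\dv f(X,k)\bigr)\phi\Bigr\}\dd X\\
&+\int_\Omega(u_o-k)^\pm\phi(0,x)\dd x-\int_\Omega(v(\tau,x)-k)^\pm\phi(\tau,x)\dd x .
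\end{aligned}
\end{equation}
The notion of solution is that of~\cite{Martin,Rossi,Vovelle}, except that the constant in front of the boundary term is left free.

\begin{definition}\label{def:MV}
A function $u\in\LL^\infty(Q)$ is an \emph{MV--solution} to~\eqref{eq:ibvp} if there is $M\ge0$ such that, for all $k\in\R$ and all $\phi\in\CC^1_c(]-\infty,T[\,\times\R^d;\R^+)$,
\begin{equation}\label{eq:MV}
\cM_k^\pm(u,\phi,T)+M\int_\Sigma(u_b-k)^\pm\phi\ge0 .
\end{equation}
\end{definition}

The value given to $\sgn^\pm0$ is immaterial in inequalities of this kind. Indeed, $\{u=k\}$ is negligible for all but countably many $k$, and for the other values one averages the two one-sided limits in $k$.

\begin{remark}\label{rem:BLN}
Let $u\in(\LL^\infty\cap\BV)(Q)$, and denote its trace on $\Sigma$ again by $u$. By the Gauss--Green formula, the left side of~\eqref{eq:MV} is the integral of $\phi$ against the sum of three measures, carried by $Q$, $\{0\}\times\Omega$ and $\Sigma$. Thus~\eqref{eq:MV} amounts to the entropy inequalities in $Q$, the condition $u(0^+)=u_o$, and $q^\pm(X,u,k)\cdot\nu\ge-M(u_b-k)^\pm$ a.e.\ on $\Sigma$. The last condition gives $q^\pm\cdot\nu\ge0$ when $\pm(k-u_b)\ge0$. Since $q^\pm$ is $L_f$--Lipschitz in $k$, it follows that
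\begin{equation}\label{eq:BLN}
q^\pm(X,u,k)\cdot\nu\ge-L_f\,(u_b-k)^\pm\qquad\text{a.e.\ on $\Sigma$, for all }k\in\R .
\end{equation}
This is the boundary condition of~\cite{BLN}. In particular, for $\BV$ solutions one can take $M=L_f$, as in~\cite{Rossi}.
\end{remark}

\begin{theorem}\label{thm:main}
Assume \textup{\textbf{($\boldsymbol\Omega$)}, \textbf{(f)}, \textbf{(g)}} and \textup{\textbf{(D)}}. Then~\eqref{eq:ibvp} has exactly one MV--solution $u$. It belongs to $(\LL^\infty\cap\BV)(Q)$ and, for all $t,s\in[0,T]$,
\begin{align}
\|u(t)\|_{\LL^\infty(\Omega)}&\le\cU(t),\label{eq:Linf}\\
\tv(u(t))&\le C\,\cD,\label{eq:TV}\\
\|u(t)-u(s)\|_{\LL^1(\Omega)}&\le C\,\cD\,|t-s|.\label{eq:Lip}
\end{align}
\end{theorem}

No convexity of $\Omega$ and no compatibility between $u_o$ and $u_b$ are needed, and the boundary may be characteristic. Unlike the one dimensional constants in~\cite[Theorem~2.4]{Rossi}, the constant $C$ is not computed explicitly. The assumption on $\Omega$ is sharp in the following sense.

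\begin{proposition}\label{prop:sharp}
Let $\varpi$ be a concave modulus of continuity with $\varpi(r)/r\to+\infty$ as $r\to0$. There is a bounded domain $\Omega\subset\R^3$ with the following properties. Its boundary has finite area, is Lipschitz away from one point, and near that point is the graph of a function with modulus of continuity $\varpi$. For $f=(u,0,0)$, $g=0$, $u_o=1$ and $u_b=0$, no MV--solution to~\eqref{eq:ibvp} belongs to $\BV(Q)$.
\end{proposition}

Next comes the dependence on the flux, the source and the data.

\begin{theorem}\label{thm:stab}
Assume \textup{\textbf{($\boldsymbol\Omega$)}}. For $i=1,2$, let $f_i$, $g_i$, $u_{o,i}$, $u_{b,i}$ satisfy \textup{\textbf{(f)}, \textbf{(g)}, \textbf{(D)}}, and let $u_i$ be the corresponding solution. Set $\hat f=f_1-f_2$ and $\hat g=g_1-g_2$. Let $J$ be a compact interval containing the values of both solutions and of their data. Then, for $t\in[0,T]$,
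\begin{equation}\label{eq:stab}
\begin{aligned}
\|u_1(t)-u_2(t)\|_{\LL^1(\Omega)}\le{}& e^{t\|\partial_ug_1\|_{\LL^\infty(Q_t\times J)}}
\biggl(\|u_{o,1}-u_{o,2}\|_{\LL^1(\Omega)}+L_{f_1}\int_0^t\!\!\int_{\partial\Omega}|u_{b,1}-u_{b,2}|\\
&\quad+\int_{Q_t}\bigl|(\hat g-\dv\hat f)(X,u_2)\bigr|\dd X\\
&\quad+\int_0^t\|\partial_u\hat f(s,\cdot,\cdot)\|_{\LL^\infty(\Omega\times J)}\tv(u_2(s))\dd s\\
&\quad+\int_0^t\!\!\int_{\partial\Omega}\ \osc_{k\in\cI(u_2,u_{b,2})}\bigl(\hat f(s,x,k)\cdot\nu(x)\bigr)\biggr).
\end{aligned}
\end{equation}
The sum of the last two integrals is at most $C\,\cD\,t\,\|\partial_u\hat f\|_{\LL^\infty(Q\times J)}$, where $C$ and $\cD$ refer to the second problem.
\end{theorem}

\begin{remark}
For $d=1$, the boundary integrand in~\cite[Theorem~2.6]{Rossi} is $2\sup_k|\hat f|$. The oscillation in~\eqref{eq:stab} is never larger. It vanishes where $u_2$ attains its boundary datum, and when the fluxes differ by a constant.

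The factors in front of the last two integrals cannot be lowered. Take $\Omega=\,]0,1[$, $f_1=u$, $f_2=g_1=g_2=0$, and the common data $u_b(t,0)=1$, $u_b(t,1)=0$, $u_o=\mathbf 1_{]0,\bar x[}$. For $t<1-\bar x$, both sides of~\eqref{eq:stab} equal $t$. Only the boundary integral contributes if $\bar x=0$, and only the preceding one if $\bar x>0$. The case $\bar x=0$ also shows that the summand $1$ in $\cD$ is needed in~\eqref{eq:TV}.
\end{remark}

Our last result concerns approximate solutions. For Lipschitz continuous $u_b$ and $\eps>0$, let $u_\eps\in\CC^0([0,T];\LL^2(\Omega))\cap\LL^2(0,T;\mathbf H^1(\Omega))$ be the weak solution to
\begin{equation}\label{eq:visc}
\partial_tu_\eps+\Div f(t,x,u_\eps)=g(t,x,u_\eps)+\eps\,\Delta u_\eps\ \text{ in }Q,\qquad u_\eps(0)=u_o,\qquad u_\eps=u_b\ \text{ on }\Sigma .
\end{equation}
Since $f$ and $g$ are Lipschitz in $u$, it exists and is unique by the linear theory and the contraction principle.

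\begin{theorem}\label{thm:rate}
Under the assumptions of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[\textup{(i)}] For small mesh size $h$, the Lax--Friedrichs approximation $u_h$ of Algorithm~\ref{alg} satisfies
\[
\sup_{t\in[0,T]}\|u_h(t)-u(t)\|_{\LL^1(\Omega)}\le C\,\cD\sqrt h .
\]
\item[\textup{(ii)}] If $u_b$ is Lipschitz continuous, then, with $C$ independent of its Lipschitz constant,
\[
\sup_{t\in[0,T]}\|u_\eps(t)-u(t)\|_{\LL^1(\Omega)}\le C\,\cD\sqrt\eps .
\]
\item[\textup{(iii)}] Let $v\colon Q\to[-\bar\cU,\bar\cU]$ be measurable and let $\mu\ge0$ be a measure on $\R^{1+d}$ with finite mass $\|\mu\|$. Suppose that, for all $k$ and $\phi$ as in Definition~\ref{def:MV},
\begin{equation}\label{eq:approx}
\cM_k^\pm(v,\phi,T)+M\int_\Sigma(u_b-k)^\pm\phi\ge-\int(\phi+|D\phi|)\dd\mu .
\end{equation}
Then $\|v-u\|_{\LL^1(Q)}\le C\,\cD\sqrt{\|\mu\|}$.
\end{enumerate}
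\end{theorem}

\begin{remark}
The order $1/2$ in (i) and (ii) is optimal. Take $\Omega=\,]0,1[$, $f=g=0$, $u_o=0$ and $u_b=1$, so that $u=0$. By comparison, $u_\eps(t,x)\ge\operatorname{erfc}(x/\sqrt{4\eps t})$. Similarly, $u_h(t,x)$ is the probability that a symmetric random walk started at $x$, with variance $\alpha h$ per unit time, leaves $\Omega$ by time $t$. The errors at a fixed time $t>0$ are thus at least $c\sqrt\eps$ and, by the central limit theorem, $c\sqrt h$.

For a general $u_b\in\LL^\infty\cap\BV$, problem~\eqref{eq:visc} may have no solution of finite energy. One then approximates $u_b$ in $\LL^1$ by Lipschitz data bounded in $\LL^\infty\cap\BV$. By Theorem~\ref{thm:stab}, the bound of order $\sqrt\eps$ passes to every weak limit of the corresponding viscous solutions.

Inequalities of the form~\eqref{eq:approx} with $\|\mu\|=O(\sqrt h)$ are the usual outcome of the analysis of monotone finite volume schemes on unstructured meshes, see~\cite{CH,OV}. Whenever they hold, (iii) gives the order $1/4$, which is the order obtained in~\cite{CH} without boundary.
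\end{remark}

\section{Existence of weak entropy solutions}\label{sec:ex}

Throughout this section, \textbf{($\boldsymbol\Omega$)}, \textbf{(f)}, \textbf{(g)} and \textbf{(D)} are in force. Set $\cN_r=\{x\in\R^d:\dist(x,\partial\Omega)<r\}$. Fix a smooth partition of unity $\pi_0,\dots,\pi_p\ge0$ on $\R^d$, with $\pi_0=0$ near $\partial\Omega$ and $\pi_i\in\CC_c^\infty(O_i)$ for $i\ge1$. Extend $b_i$ by zero for $t\notin\,]0,T[$, and define
\[
w(t,x)=\sum_{i=1}^p\pi_i(x)\,b_i(t,x'),
\]
where each summand is written in the coordinates of $O_i$. Then $w$ has compact support, $|w|\le\|u_b\|_{\LL^\infty}$, and both traces of $w$ on $\Sigma$ equal $u_b$. Moreover, $|Dw|(\R^{1+d})\le C\cD$ and, for small $r$,
\begin{equation}\label{eq:w}
|Dw|(\R\times\cN_r)\le C\,\cD\,r,\qquad
\frac1{r^{d+1}}\int_\Sigma\int_{B(X,r)}|u_b(X)-w(Z)|\dd Z\le C\,\cD\,r .
\end{equation}
The first bound holds because $b_i$ does not depend on $x_d$, while $|x_d-\gamma_i(x')|\le Cr$ on $\cN_r\cap\spt\pi_i$. For the second, write $Z=(s,z)$, bound the integrand by $\sum_{i\ge1}\pi_i(z)|b_i(t,x')-b_i(s,z')|$, and use the estimate for translations of a $\BV$ function.

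Fix $\alpha,\lambda>0$ satisfying the CFL condition
\begin{equation}\label{eq:CFL}
\alpha\ge L_f,\qquad 2\,d\,\lambda\,\alpha\le1 .
\end{equation}
For $h>0$, set $\dt=\lambda h$ and $t^n=n\dt$. Take a Cartesian grid of open cubes $\Pi_j$, $j\in\mathbb Z^d$, with side $h$ and centres $x_j=x_0+hj$, and let $\cA=\{j:\Pi_j\subset\Omega\}$. Below, $e$ runs over the $d$ coordinate vectors and their opposites.

\begin{algo}\label{alg}
For $j\notin\cA$, let $u_j^n$ be the mean of $w$ on $]t^n,t^{n+1}[\,\times\Pi_j$. For $j\in\cA$, let $u_j^0$ be the mean of $u_o$ on $\Pi_j$, and set
\begin{align*}
F^n_{j,e}(u,v)&=\tfrac12\bigl[f(t^n,x_j+\tfrac h2e,u)+f(t^n,x_j+\tfrac h2e,v)\bigr]\cdot e-\tfrac\alpha2(v-u),\\
u_j^{n+1/2}&=H_j^n(u^n):=u_j^n-\lambda\sum_eF^n_{j,e}(u_j^n,u_{j+e}^n),\\
u_j^{n+1}&=u_j^{n+1/2}+\dt\,g(t^n,x_j,u_j^{n+1/2}).
\end{align*}
Finally, $u_h=u_j^n$ on $[t^n,t^{n+1}[\,\times\Pi_j$.
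\end{algo}

On an interval, with a fitted grid, this is the scheme of~\cite{Rossi}.

\subsection{\texorpdfstring{$\LL^\infty$}{L infinity} bound}

\begin{lemma}\label{lem:Linf}
For small $h$ and $t\in[0,T]$, $\|u_h(t)\|_{\LL^\infty}\le\cU(t)+Ch\le\bar\cU$.
\end{lemma}

\begin{proof}
By~\eqref{eq:CFL}, $H_j^n$ is nondecreasing in each argument. On a constant $k$ it takes the value $k-\dt\,\dv_hf(t^n,x_j,k)$, where
\[
\dv_hf(t^n,x_j,k)=\frac1h\sum_ef(t^n,x_j+\tfrac h2e,k)\cdot e=\dv f(t^n,x_j,k)+O(h).
\]
For small $h$, the map $v\mapsto v+\dt\,g(t^n,x_j,v)$ is also nondecreasing. Hence, if $\sup_j|u_j^n|\le\kappa\le\bar\cU$, then $|u_j^{n+1}|\le\kappa+\dt\,(\mathcal C_1+\mathcal C_2\kappa+Ch)$ for $j\in\cA$. Since $|u_j^{n+1}|\le\|u_b\|_{\LL^\infty}$ for $j\notin\cA$, the claim follows by induction.
\end{proof}

\subsection{Comparison and \texorpdfstring{$\BV$}{BV} estimates}\label{sec:key}

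Let $0<\delta\le\delta_0$, where $\delta_0$ is a small constant, and let $Z\in\R^{1+d}$. Set
\[
c_0=\frac1{8(1+L_\Omega)},\qquad R=4+4\sqrt d\,(1+L_\Omega),\qquad B_Z=B(Z,R\delta).
\]
Call $\mathcal T_Z$ the set of all $\phi\in\CC^2_c(B(Z,2\delta);\R^+)$ with $|D^l\phi|\le\delta^{-l}$ for $l=0,1,2$. Put $\theta(\phi)=1$ if $\spt\phi$ meets $\R\times\cN_{c_0\delta}$, and $\theta(\phi)=0$ otherwise.

\begin{definition}\label{def:adm}
A measurable function $v$ with $|v|\le\bar\cU$ is \emph{$\delta$--admissible at time $\tau$ with defect $\sigma$} if there is a measure $m\ge0$ on $\R^{1+d}$, of mass at most $\sigma$, such that
\begin{equation}\label{eq:adm}
-\cM_k^\pm(v,\phi,\tau)\le C\int_{Q_\tau\cap B_Z}(v-k)^\pm+C\,\theta(\phi)\int_{\Sigma\cap B_Z}(u_b-k)^\pm+m(B_Z)
\end{equation}
for all $Z\in\R^{1+d}$, $\phi\in\mathcal T_Z$ and $|k|\le\bar\cU$.
\end{definition}

Given such a $v$, we denote by $V$ the function equal to $v$ in $Q$ and to
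\[
W=w+u_o\,\mathbf 1_{]-1,0[\times\Omega}
\]
elsewhere. The time slice $V(\tau,\cdot)$ is $v(\tau,\cdot)$ in $\Omega$ and the trace $w(\tau^-,\cdot)$ outside $\Omega$. Let $\HH_\tau=\,]-\infty,\tau[\,\times\R^d$ and $\cL=\{X\in\HH_T:0<\dist(X,Q)<6\delta\}$. By~\eqref{eq:w}, and since $W$ does not depend on $t\in\,]-1,0[$,
\begin{equation}\label{eq:W}
|DW|(\R^{1+d})\le C\,\cD,\qquad |DW|(\cL)+|\cL|\le C\,\cD\,\delta .
\end{equation}

We now define the kernel. For $i\ge1$, let $\xi_i$ be the unit vector of the $x_d$ axis of $O_i$, and let $\xi_0$ be any unit vector. Choose $\rho_i\in\CC_c^\infty(B(\xi_i/2,c_0);\R^+)$ with $\int\rho_i=1$ and $\rho_i\ge c$ on $B(\xi_i/2,c_0/2)$. Then
\begin{equation}\label{eq:cone}
x\in\cN_{c_0\delta}\cap\spt\pi_i\quad\text{and}\quad\frac{x-z}\delta\in\spt\rho_i\qquad\Longrightarrow\qquad z\notin\overline\Omega .
\end{equation}
Indeed, in this situation $i\ge1$, and $z$ is within $2c_0\delta$ of $x^*-\delta\xi_i/2$ for some $x^*\in\partial\Omega$. Therefore $z_d-\gamma_i(z')\le-\delta/2+2c_0(1+L_\Omega)\delta<0$.

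Let $\zeta\in\CC_c^\infty(]-1,1[;\R^+)$ be even and equal to $1$ on $[-1/2,1/2]$. Let $\chi\colon\R^{1+d}\to[0,1]$ be smooth, with $\chi=1$ where $\dist(X,Q)\le3\delta$, $\chi=0$ where $\dist(X,Q)\ge4\delta$, and $|D^l\chi|\le C\delta^{-l}$ for $l\le2$. Set $\psi_i=\chi\pi_i$ and
\[
\Theta_i(t,x)=\frac{\zeta(t/\delta)}{\delta^{d+1}}\;\frac{\rho_i(x/\delta)+\rho_i(-x/\delta)}2,\qquad
K(X,Y)=\sum_{i=0}^p\psi_i(X)\,\Theta_i(X-Y).
\]
Each $\Theta_i$ is even and supported in $B(0,2\delta)$. For two functions $v_1,v_2$, with extensions $V_1,V_2$, define
\begin{align*}
\omega(\tau)&=\frac1{\delta^{d+1}}\int_{\HH_\tau}\int_{\HH_\tau\cap B_Y}|V_1(X)-V_2(Y)|\dd X\dd Y,\\
a(\tau)&=\int_{\R^d}\int_{\HH_\tau}K((\tau,x),Y)\bigl(|V_1(\tau,x)-V_2(Y)|+|V_2(\tau,x)-V_1(Y)|\bigr)\dd Y\dd x .
\end{align*}
The following estimate assumes no regularity of $v_1$ or $v_2$.

\begin{proposition}\label{prop:key}
Let $\sigma\in\LL^1(0,T)$. Suppose that, for a.e.\ $\tau$, $v_1$ and $v_2$ are $\delta$--admissible at time $\tau$ with defect $\sigma(\tau)$. Then
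\[
\omega(T)\le C\bigl(\cD\delta+\|\sigma\|_{\LL^1}\bigr),\qquad
a(\tau)\le C\bigl(\cD\delta+\|\sigma\|_{\LL^1}+\sigma(\tau)\bigr),
\]
the second bound holding at every $\tau\in\,]0,T]$ at which the assumption is satisfied.
\end{proposition}

\begin{proof}
Fix such a time $\tau$.

\smallskip\noindent\textbf{Step 1: extension to the half-space.}
Define $\cE_k^\pm(V_1,\phi)$ as in~\eqref{eq:M}, with $v$, $Q_\tau$, $\Omega$ replaced by $V_1$, $\HH_\tau$, $\R^d$, and without the term containing $u_o$. Let $\phi\in\mathcal T_Z$ with $\spt\phi\subset\spt\chi$. The variation of the field $((W-k)^\pm,q^\pm(X,W,k))$ in $\cL$ is bounded by $C(|DW|+\mathrm dX)$. Apply the Gauss--Green formula to this field in $\HH_\tau\setminus\overline Q$. The resulting terms at $t=0$ and $t=\tau$ cancel those in $\cE_k^\pm-\cM_k^\pm$, so that
\[
\Bigl|\cE_k^\pm(V_1,\phi)-\cM_k^\pm(v_1,\phi,\tau)+\int_{\Sigma\cap\HH_\tau}q^\pm(X,u_b,k)\cdot\nu\,\phi\Bigr|
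\le C\bigl(|DW|(\cL\cap B_Z)+|\cL\cap B_Z|\bigr).
\]
Since $|q^\pm(X,u_b,k)|\le L_f(u_b-k)^\pm$, \eqref{eq:adm} and~\eqref{eq:W} give
\begin{equation}\label{eq:E}
-\cE_k^\pm(V_1,\phi)\le C\int_{\HH_\tau\cap B_Z}(V_1-k)^\pm+C\,\theta(\phi)\int_{\Sigma\cap B_Z}(u_b-k)^\pm+m'(B_Z),
\end{equation}
where the measure $m'$ has mass at most $\sigma(\tau)+C\cD\delta$.

\smallskip\noindent\textbf{Step 2: tripling of the space variable.}
Let $\cE_k=\cE_k^++\cE_k^-$, which is the form associated with the entropy $|\cdot-k|$. An integration by parts shows that $\cE_k^+-\cE_k^-$ does not depend on $k$. Hence
\begin{equation}\label{eq:pair}
\tfrac12\bigl(\cE_k+\cE_{k'}\bigr)=\cE^+_{\max\{k,k'\}}+\cE^-_{\min\{k,k'\}} .
\end{equation}
Note also that $(r-\max\{k,k'\})^++(r-\min\{k,k'\})^-\le|r-k'|$ for all $r\in\R$.

For $Z=(s,z)$ and $y\in\R^d$, consider the test function
\[
\phi_{i,y,Z}(t,x)=\psi_i(t,x)\,\zeta\Bigl(\frac{t-s}\delta\Bigr)\,\rho_i\Bigl(\frac{y-x}\delta\Bigr)\,\rho_i\Bigl(\frac{x-z}\delta\Bigr).
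\]
It belongs to $C\,\mathcal T_Z$, and it vanishes identically unless $|y-z|<2\delta$. Since $\int\rho_i=1$, we have
\begin{equation}\label{eq:triple}
\begin{aligned}
\Lambda_{12}:={}&\int_{\HH_\tau}\cE_{V_2(Y)}\bigl(V_1,K(\cdot,Y)\bigr)\dd Y\\
={}&\frac1{\delta^{2d+1}}\sum_{i=0}^p\int_{\HH_\tau}\int_{\R^d}\tfrac12\bigl(\cE_{V_2(s,y)}+\cE_{V_2(Z)}\bigr)(V_1,\phi_{i,y,Z})\dd y\dd Z .
\end{aligned}
\end{equation}
To check this, integrate the first summand in $z$ and the second in $y$; this produces the two halves of $\Theta_i$.

If $\theta(\phi_{i,y,Z})=1$, then $z\notin\overline\Omega$ by~\eqref{eq:cone}, and so $V_2(Z)=w(Z)$. Apply~\eqref{eq:pair} with $k=V_2(s,y)$ and $k'=V_2(Z)$, and then~\eqref{eq:E}. The last integrand in~\eqref{eq:triple} is seen to be at least
\[
-C\Bigl(\int_{\HH_\tau\cap B_Z}|V_1-V_2(Z)|+\int_{\Sigma\cap B_Z}|u_b-w(Z)|+m'(B_Z)\Bigr).
\]
Integrate over $|y-z|<2\delta$ and $Z\in\HH_\tau$, and use~\eqref{eq:w} with $r=R\delta$. We obtain
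\begin{equation}\label{eq:lower}
\Lambda_{12}\ge-C\bigl(\omega(\tau)+\cD\delta+\sigma(\tau)\bigr).
\end{equation}
The same bound holds for $\Lambda_{21}$, defined by exchanging $V_1$ and $V_2$.

\smallskip\noindent\textbf{Step 3: sum of the two inequalities.}
Write $V_1=V_1(X)$, $V_2=V_2(Y)$ and $\mathcal Q(\cdot)=(|V_1-V_2|,\,q(\cdot,V_1,V_2))$. By definition,
\[
\Lambda_{12}+\Lambda_{21}=-a(\tau)+\int_{\HH_\tau}\int_{\HH_\tau}\mathcal J\dd X\dd Y,
\]
where
\begin{align*}
\mathcal J={}&\mathcal Q(X)\cdot\bigl[D_XK(X,Y)+D_YK(Y,X)\bigr]+\bigl[\mathcal Q(Y)-\mathcal Q(X)\bigr]\cdot D_YK(Y,X)\\
&+\sgn(V_1-V_2)\,\bigl(g(X,V_1)-\dv f(X,V_2)\bigr)K(X,Y)\\
&-\sgn(V_1-V_2)\,\bigl(g(Y,V_2)-\dv f(Y,V_1)\bigr)K(Y,X).
\end{align*}
Only pairs with $|X-Y|<2\delta$, and with $X$ or $Y$ in $\spt\chi$, contribute. For these pairs, \textbf{(f)} gives $|\mathcal Q|\le C|V_1-V_2|$ and $|\mathcal Q(X)-\mathcal Q(Y)|\le C\delta|V_1-V_2|$. Since $\Theta_i$ is even, the first bracket in $\mathcal J$ equals
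\[
\sum_i\Bigl\{\bigl(D\psi_i(X)+D\psi_i(Y)\bigr)\Theta_i(X-Y)+\bigl(\psi_i(X)-\psi_i(Y)\bigr)D\Theta_i(X-Y)\Bigr\}.
\]

Suppose first that $X$ or $Y$ is within distance $\delta$ of $Q$. Then $\psi_i=\pi_i$ near both points. The sum above is thus $O(\delta^{-d-1})$, and $K(X,Y)-K(Y,X)=O(\delta^{-d})$. As $g$ and $\dv f$ are locally Lipschitz, $|\mathcal J|\le C\delta^{-d-1}(|V_1-V_2|+\delta)$. These pairs contribute at most $C(\omega(\tau)+\delta)$.

For the other pairs, the segment from $X$ to $Y$ lies in $\cL$, and
\[
|\mathcal J|\le C\delta^{-d-1}\bigl(\delta^{-1}|W(X)-W(Y)|+1\bigr).
\]
They contribute at most $C(|DW|(\cL)+|\cL|)\le C\cD\delta$. In view of~\eqref{eq:lower},
\begin{equation}\label{eq:a}
a(\tau)\le C\bigl(\omega(\tau)+\cD\delta+\sigma(\tau)\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 4: $a$ controls $\omega$.}
Let now $\tau\in\,]0,T]$ be arbitrary, and set $\bar K(X,Y)=\sum_i\min\{\pi_i(x),\pi_i(y)\}\,\Theta_i(X-Y)$. We claim that
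\begin{equation}\label{eq:chain}
\omega(\tau)\le C\int_{\HH_\tau}\int_{\HH_\tau}\bar K(X,Y)\,|V_1(X)-V_2(Y)|\dd X\dd Y .
\end{equation}
Tile $\HH_\tau$ by a grid of cubes of side $c_0\delta/(8\sqrt{d+1})$. For two cubes put $[P,P']=\int_P\int_{P'}|V_1(X)-V_2(Y)|\dd Y\dd X$. Let $P$ and $P'$ be at distance less than $R\delta$. Choose $i$ with $\pi_i\ge1/(p+1)$ at some point of $P$. Let $\Xi$ be a horizontal translation of the grid that is closest to $(0,\delta\xi_i/2)$. Join $P_0=P$ to $P_N=P'-\Xi$ by a chain of adjacent cubes, with $N\le C$. The triangle inequality gives
\[
[P_l,P']\le[P_l,P_l+\Xi]+[P_{l+1},P_l+\Xi]+[P_{l+1},P'],
\]
and therefore
\[
[P,P']\le\sum_{l=0}^N[P_l,P_l+\Xi]+\sum_{l=0}^{N-1}[P_{l+1},P_l+\Xi].
\]
On each pair of cubes on the right, $|Y-X-(0,\delta\xi_i/2)|<c_0\delta/2$ and, for small $\delta_0$, $\pi_i\ge1/(2p+2)$. Hence $\bar K\ge c\,\delta^{-d-1}$ there. Each such pair occurs for a bounded number of pairs $(P,P')$. Summing over $(P,P')$ proves~\eqref{eq:chain}.

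By~\eqref{eq:W}, the pairs with $X\notin Q$ and $Y\notin Q$ contribute at most $C\cD\delta$ to the integral in~\eqref{eq:chain}. For the other pairs, $\max\{t,s\}>0$ and $\bar K(X,Y)\le\min\{K(X,Y),K(Y,X)\}$. Separating the cases $s<t$ and $t<s$, we get
\[
\omega(\tau)\le C\,\cD\,\delta+C\int_0^\tau a(t)\dd t .
\]
Insert~\eqref{eq:a} and apply Gronwall's lemma to bound $\omega$. Then~\eqref{eq:a} gives the bound on $a$.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\textup{(a)}] In the setting of Proposition~\ref{prop:key}, $\|v_1-v_2\|_{\LL^1(Q)}\le C(\cD\delta+\|\sigma\|_{\LL^1})$.
\item[\textup{(b)}] Every MV--solution $u$ with $|u|\le\bar\cU$ has a representative satisfying~\eqref{eq:TV}, \eqref{eq:Lip} and $u(0)=u_o$. It is $\delta$--admissible with defect $0$, for all $\delta$ and $\tau$.
\item[\textup{(c)}] Let $u$ be as in \textup{(b)}. If $v$ is $\delta$--admissible with defect $C\cD\delta$ at every $\tau\in\,]0,T]$, then $\|v(\tau)-u(\tau)\|_{\LL^1(\Omega)}\le C\cD\delta$ for all these $\tau$.
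\end{enumerate}
\end{corollary}

\begin{proof}
(a) Average the inequality $|V_1(X)-V_2(X)|\le|V_1(X)-V_2(Y)|+|V_2(X)-V_2(Y)|$ over $Y\in\HH_T\cap B_X$ and integrate over $X\in Q$. Then apply Proposition~\ref{prop:key} to the pairs $(v_1,v_2)$ and $(v_2,v_2)$.

(b) Let $\tau$ be a Lebesgue point of $t\mapsto u(t)\in\LL^1(\Omega)$. Cutting off $\phi$ in time in~\eqref{eq:MV} gives
\begin{equation}\label{eq:MVtau}
\cM_k^\pm(u,\phi,\tau)\ge-M\int_\Sigma(u_b-k)^\pm\phi .
\end{equation}
So $u$ is $\delta$--admissible at $\tau$ with defect $0$, for all $\delta$. Let $U$ be its extension, and set
\[
A(x)=\int_{\HH_\tau}K((\tau,x),Y)\,|U(\tau,x)-U(Y)|\dd Y .
\]
Proposition~\ref{prop:key} with $v_1=v_2=u$ gives $\int A\le C\cD\delta$. Take $x\in\Omega$, $\tilde x\in B(x,c_0\delta/4)$ and $i$ with $\pi_i(x)\ge1/(p+1)$. Both $K((\tau,x),\cdot)$ and $K((\tau,\tilde x),\cdot)$ are at least $c\,\delta^{-d-1}$ on the set $]\tau-\delta/2,\tau[\,\times B(x+\delta\xi_i/2,c_0\delta/4)$. Consequently,
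\[
|U(\tau,x)-U(\tau,\tilde x)|\le C\bigl(A(x)+A(\tilde x)\bigr).
\]
The mollification of $U(\tau,\cdot)$ at scale $c_0\delta/4$ therefore has a gradient bounded in $\LL^1(\Omega)$ by $C\delta^{-1}\int A\le C\cD$. Letting $\delta\to0$ yields $\tv(u(\tau))\le C\cD$.

Taking $|k|$ large in~\eqref{eq:MV} shows that $u$ is a weak solution of the equation in $Q$ with initial value $u_o$. For a.e.\ $t$, the measure $g(t,\cdot,u)-\Div f(t,\cdot,u)$ has mass at most $C\cD$ in $\Omega$. This gives~\eqref{eq:Lip} and $u(0)=u_o$. Then~\eqref{eq:TV} extends to all times by lower semicontinuity, and~\eqref{eq:MVtau} by continuity.

(c) For $x\in\Omega$, $\int_{\HH_\tau}K((\tau,x),Y)\dd Y\ge1/2$. If moreover $x\notin\cN_\delta$, then $U(s,y)=u(\max\{s,0\},y)$ on the support of this integrand. With $v_1=v$ and $v_2=u$, it follows that
\[
\tfrac12\|v(\tau)-u(\tau)\|_{\LL^1(\Omega\setminus\cN_\delta)}\le a(\tau)+\int_{\Omega\setminus\cN_\delta}\int_{\HH_\tau}K((\tau,x),Y)\,|U(Y)-u(\tau,x)|\dd Y\dd x .
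\]
The right side is at most $C\cD\delta$ by Proposition~\ref{prop:key}, \eqref{eq:TV} and~\eqref{eq:Lip}. Finally, $|\cN_\delta|\le C\delta$.
\end{proof}

\subsection{Discrete entropy inequality}

\begin{lemma}\label{lem:scheme}
If $h\le\delta^2$, then $u_h$ is $\delta$--admissible at every $\tau\in\,]0,T]$ with defect $C\cD\delta$. Moreover, for all $k\in\R$ and $\phi\in\CC_c^2(]-\infty,T[\,\times\R^d;\R^+)$,
\begin{equation}\label{eq:liminf}
\liminf_{h\to0}\cM_k^\pm(u_h,\phi,T)\ge-C\int_\Sigma(u_b-k)^\pm\phi ,
\end{equation}
with $C$ independent of $k$ and $\phi$.
\end{lemma}

\begin{proof}
We treat the sign $+$, the other one being symmetric. Set $\eta_j^n=(u_j^n-k)^+$ and
\begin{align*}
G^n_{j,e}&=\tfrac12\bigl(q^+(t^n,x_j+\tfrac h2e,u_j^n,k)\cdot e+\alpha\,\eta_j^n\bigr)\in[0,\alpha\,\eta_j^n],\\
S_j^n&=\sgn^+(u_j^{n+1}-k)\bigl(g(t^n,x_j,u_j^{n+1/2})-\dv_hf(t^n,x_j,k)\bigr).
\end{align*}
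As in~\cite[Section~3.3]{Rossi}, the monotonicity of $H_j^n$ and the convexity of $r\mapsto r^+$ give, for $j\in\cA$,
\begin{align*}
\eta_j^n-\lambda\sum_e\bigl(G^n_{j,e}-G^n_{j+e,-e}\bigr)&=H_j^n(\max\{u^n,k\})-H_j^n(k)\\
&\ge\bigl(u_j^{n+1/2}-H_j^n(k)\bigr)^+\ge\eta_j^{n+1}-\dt\,S_j^n .
\end{align*}
Let $N=\lfloor\tau/\dt\rfloor$ and $\phi_j^n=\phi(t^n,x_j)\ge0$. Multiply by $h^d\phi_j^{n+1}$ and sum by parts over $j\in\cA$ and $0\le n<N$. Using $0\le G^n_{j,e}\le\alpha\eta_j^n$ at the boundary of $\cA$, we find
\begin{equation}\label{eq:discrete}
\begin{aligned}
&\dt\,h^d\sum_{n<N}\sum_{j\in\cA}\biggl[\eta_j^n\,\frac{\phi_j^{n+1}-\phi_j^n}{\dt}+\sum_eG^n_{j,e}\,\frac{\phi_{j+e}^{n+1}-\phi_j^{n+1}}h+S_j^n\phi_j^{n+1}\biggr]\\
&\qquad+h^d\sum_{j\in\cA}\bigl(\eta_j^0\phi_j^0-\eta_j^N\phi_j^N\bigr)\ \ge\ -\mathcal G,
\qquad\text{where}\quad\mathcal G=\alpha\lambda h^d\sum_{n<N}\ \sum_{j\notin\cA,\ j+e\in\cA}\eta_j^n\,\phi_{j+e}^{n+1}.
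\end{aligned}
\end{equation}

The cubes $\Pi_j$ occurring in $\mathcal G$ lie in $\cN_{Ch}$, where $(w-k)^+\le\sum_{i\ge1}\pi_i\,(b_i-k)^+$. By Jensen's inequality and an integration in $x_d$ in each box $O_i$,
\begin{equation}\label{eq:ghost}
\mathcal G\le C\int_\Sigma(u_b(X)-k)^+\sup_{B(X,Ch)}\phi .
\end{equation}

Let $\phi\in\mathcal T_Z$ and $|k|\le\bar\cU$. Since $Ch<c_0\delta$ for small $\delta_0$, the right side of~\eqref{eq:ghost} is bounded by the boundary term in~\eqref{eq:adm}. It remains to compare the left side of~\eqref{eq:discrete} with $\cM_k^+(u_h,\phi,\tau)$. All the differences are supported in $B_Z$, and they are of four kinds.
\begin{enumerate}
\item On $[t^n,t^{n+1}[\,\times\Pi_j$ we have $|\sum_eG^n_{j,e}\,e-q^+(X,u_j^n,k)|\le Ch\,\eta_j^n$. So the first two terms in the bracket differ there from $(u_h-k)^+\partial_t\phi+q^+\cdot\nabla\phi$ by at most $Ch\delta^{-2}\eta_j^n\le C(u_h-k)^+$.
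\item On $[t^{n+1},t^{n+2}[\,\times\Pi_j$, the term $S_j^n\phi_j^{n+1}$ differs from the third integrand in~\eqref{eq:M} by at most $Ch/\delta\le C\delta$.
\item The parts of the volume integrals that are not matched in this way lie within distance $Ch$ of $\partial Q_\tau$. This set has measure at most $Ch$, and all integrands are bounded by $C/\delta$.
\item On $\{0\}\times\Omega$ and $\{\tau\}\times\Omega$, the integrands differ by at most $Ch/\delta+C\,\mathbf 1_{\cN_{Ch}}$, plus $|u_o-u_h(0)|$ at time $0$. By the Poincar\'e inequality, $\|u_o-u_h(0)\|_{\LL^1(\Omega)}\le C\cD h$.
\end{enumerate}
The first item gives the first term on the right of~\eqref{eq:adm}. The other three define a measure $m$, independent of $Z$, $\phi$ and $k$, of mass at most $C\cD\delta$. This proves~\eqref{eq:adm}.

For fixed $\phi$ and $k$, the same four differences tend to $0$ with $h$. Thus~\eqref{eq:liminf} follows from~\eqref{eq:discrete} and~\eqref{eq:ghost}.
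\end{proof}

\subsection{Convergence and uniqueness}

\begin{lemma}\label{lem:conv}
As $h\to0$, $u_h$ converges in $\LL^1(Q)$ to an MV--solution $u$ to~\eqref{eq:ibvp}, with $|u(t,x)|\le\cU(t)$ a.e. There is no other MV--solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scheme} and Corollary~\ref{cor}(a), $\|u_h-u_{h'}\|_{\LL^1(Q)}\le C\cD\sqrt{\max\{h,h'\}}$. So $u_h$ has a limit $u$, which obeys the stated bound by Lemma~\ref{lem:Linf}. If $\{u=k\}$ is negligible, then $\cM_k^\pm(u_h,\phi,T)\to\cM_k^\pm(u,\phi,T)$, and~\eqref{eq:liminf} gives~\eqref{eq:MV}. The other values of $k$, and test functions of class $\CC^1$, follow by approximation.

The results of Section~\ref{sec:key} remain true, with other constants, when $\bar\cU$ is replaced by any larger number. Therefore, by Corollary~\ref{cor}(a) and (b), any two MV--solutions are at distance at most $C\cD\delta$ in $\LL^1(Q)$ for all small $\delta$. Hence they coincide.
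\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:conv}, with $\alpha=L_f+1$ and $\lambda=1/(2d\alpha)$, gives existence, uniqueness and~\eqref{eq:Linf}. Corollary~\ref{cor}(b) gives~\eqref{eq:TV} and~\eqref{eq:Lip}, which together imply $u\in\BV(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $l\ge1$ choose $s_l\le2^{-l-4}$ with $2^ls_l\le\varpi(s_l)\le1/2$. Let $(r_j)$ be the sequence in which each $s_l$ is repeated $\lceil2^{-l-4}/s_l\rceil$ times. Then $\sum r_j\le1/8$ and $\sum\varpi(r_j)=+\infty$. Place disjoint intervals $]y_j-2r_j,y_j+2r_j[$ one after the other in $[0,1/2]$, and set
\[
\gamma(x')=\sup_j\ \varpi(r_j)\Bigl(1-\frac{|x'-(0,y_j)|}{r_j}\Bigr)^+,\qquad
\Omega=\bigl\{x: x'\in\,]-1,1[^2,\ \gamma(x')<x_3<1\bigr\}.
\]
By concavity, each of these cones has modulus of continuity $\varpi$, and so does $\gamma$. The cones accumulate at a single point, and their total area is at most $\pi\sum r_j(r_j+\varpi(r_j))<+\infty$.

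Let $u$ be an MV--solution. It solves $\partial_tu+\partial_{x_1}u=0$ in $Q$ with initial value $1$. So $u(t,x)=1$ a.e.\ on the set where the segment from $x-(t,0,0)$ to $x$ lies in $\Omega$. Adding the two inequalities~\eqref{eq:MV} with $k=0$ gives $(\partial_t+\partial_{x_1})(|u|\,\mathbf 1_\Omega)\le0$ in $]0,T[\,\times\R^3$. So $u(t,x)=0$ a.e.\ on the set where that segment meets $\R^3\setminus\overline\Omega$.

Take $t<\min\{1,T\}$, $r_j<x_1<t$ and $0<x_3<\varpi(r_j)$. Then $u=0$ for $x_2$ close to $y_j$, while $u=1$ for $r_j<|x_2-y_j|<2r_j$. Hence, for a.e.\ such $t$,
\[
\tv(u(t))\ge2\sum_j(t-r_j)^+\,\varpi(r_j)=+\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Both solutions belong to $\BV(Q)$ by Theorem~\ref{thm:main}. In the interior we argue as in~\cite{BP,Rossi}. Let $q_1$, $q_2$, $\hat q$ be the entropy fluxes associated with $f_1$, $f_2$, $\hat f$, and let $\ell(t)=\|\partial_u\hat f(t,\cdot,\cdot)\|_{\LL^\infty(\Omega\times J)}$. The map $\hat q(X,u,k)$ is of class $\CC^1$ in $x$ and is $\ell(t)$--Lipschitz in $u\in J$. Mollifying $u_2$ and passing to the limit, we get
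\[
\Div\hat q(X,u_2,k)\le\sgn(u_2-k)\bigl(\dv\hat f(X,u_2)-\dv\hat f(X,k)\bigr)+\ell(t)\,|\nabla u_2|
\]
in the sense of distributions in $Q$. Add the entropy inequality of $u_2$. For all $k$,
\[
\partial_t|u_2-k|+\Div q_1(X,u_2,k)\le\sgn(u_2-k)\bigl(g_1(X,u_2)-\dv f_1(X,k)\bigr)+\mu,
\]
where the measure $\mu=|(\hat g-\dv\hat f)(X,u_2)|\dd X+\ell(t)\,|\nabla u_2|$ does not depend on $k$. The function $u_1$ satisfies the same inequalities without $\mu$.

Now double the variables, with test functions $\phi(\frac{X+Y}2)\,\varrho_r(X-Y)$, where $\phi\in\CC_c^\infty(Q;\R^+)$ and $\varrho_r$ is a mollifier. As $r\to0$, the term containing $\mu$ tends to $\int\phi\dd\mu$. The limit of the other terms is computed in the proof of~\cite[Theorem~1]{Kruzkov}, and gives
\[
\partial_t|u_1-u_2|+\Div q_1(X,u_1,u_2)\le\sgn(u_1-u_2)\bigl(g_1(X,u_1)-g_1(X,u_2)\bigr)+\mu\qquad\text{in }Q .
\]
By the Gauss--Green formula in $Q_t$,
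\begin{equation}\label{eq:GG}
\begin{aligned}
\|u_1(t)-u_2(t)\|_{\LL^1(\Omega)}\le{}&\|u_{o,1}-u_{o,2}\|_{\LL^1(\Omega)}+\|\partial_ug_1\|_{\LL^\infty(Q_t\times J)}\|u_1-u_2\|_{\LL^1(Q_t)}\\
&+\mu(Q_t)-\int_0^t\!\!\int_{\partial\Omega}q_1(X,u_1,u_2)\cdot\nu .
\end{aligned}
\end{equation}

Fix a point $X\in\Sigma$ at which~\eqref{eq:BLN} holds for both solutions. Write $F_i=f_i(X,\cdot)\cdot\nu$ and $\hat F=F_1-F_2$. Suppose $u_1>u_2$, the opposite case being symmetric. Let $k$ be the point of $[u_2,u_1]$ closest to $u_{b,2}$. Then
\[
-q_1(X,u_1,u_2)\cdot\nu=\bigl[F_1(k)-F_1(u_1)\bigr]+\bigl[F_2(u_2)-F_2(k)\bigr]+\bigl[\hat F(u_2)-\hat F(k)\bigr].
\]
The first bracket vanishes if $k=u_1$. Otherwise $k\ge u_{b,2}$, and~\eqref{eq:BLN} for $u_1$ bounds it by $L_{f_1}(u_{b,1}-k)^+\le L_{f_1}|u_{b,1}-u_{b,2}|$. The second bracket vanishes if $k=u_2$. Otherwise $k\le u_{b,2}$, and it is nonpositive by~\eqref{eq:BLN} for $u_2$. The third bracket is at most the oscillation of $\hat F$ on $\cI(u_2,u_{b,2})$, since this interval contains $k$.

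Insert these bounds in~\eqref{eq:GG} and apply Gronwall's lemma to obtain~\eqref{eq:stab}. The last assertion follows from~\eqref{eq:Linf} and~\eqref{eq:TV}.
\end{proof}

For the viscous problem we need a smooth function lying above the boundary datum and controlled by its $\BV$ norm alone. The covering argument in the next lemma is the one behind the boxing inequality~\cite{Gustin}.

\begin{lemma}\label{lem:barrier}
Let $P\subset\R^d$ be a closed cube of side $4\delta$. Let $\Gamma\colon P\to\R^{1+d}$ have Lipschitz constant at most $1+L_\Omega$, and let $\psi\colon P\to\R^+$ be Lipschitz continuous. There is $\cB\in\CC^\infty(\R^{1+d})$ such that $\cB\ge\delta$, $\cB\circ\Gamma\ge\psi$ and, for every ball $B$ of radius $2\delta$,
\[
\int_B\bigl(\delta^{-1}\cB+|D\cB|+\delta\,|D^2\cB|\bigr)\le C\int_P\bigl(\psi+\delta\,|D\psi|+\delta\bigr).
\]
\end{lemma}

\begin{proof}
Perimeters are taken in the interior of the cube indicated. By the coarea formula, there are levels $s_l\in\,](l-1)\delta,l\delta[$, $l\ge1$, such that the sets $E_l=\{\psi>s_l\}$ satisfy
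\begin{equation}\label{eq:coarea}
\delta\sum_l\bigl(|E_l|+\delta\Per(E_l;P)\bigr)\le\int_P\bigl(\psi+\delta\,|D\psi|\bigr).
\end{equation}
Let $\mathcal F_l$ be the family of maximal closed dyadic subcubes $P'$ of $P$ with $|E_l\cap P'|>2^{-d-1}|P'|$. These cubes cover $E_l$, which is open in $P$. Denote by $r(P')$ the side of $P'$. If $\mathcal F_l=\{P\}$, then $r(P)^{d-1}\le C|E_l|/\delta$. Otherwise, maximality gives $|E_l\cap P'|\le|P'|/2$, and the Poincar\'e inequality yields $r(P')^{d-1}\le C\Per(E_l;P')$. In both cases,
\begin{equation}\label{eq:boxing}
\sum_{P'\in\mathcal F_l}r(P')^{d-1}\le C\bigl(\delta^{-1}|E_l|+\Per(E_l;P)\bigr).
\end{equation}

For each $P'$ take $\beta_{P'}\in\CC_c^\infty(\R^{1+d};\R^+)$, equal to $1$ on an open ball containing $\Gamma(P')$, with
\[
\|D^i\beta_{P'}\|_{\LL^1}\le C\,r(P')^{d+1-i}\le C\,\delta^{2-i}\,r(P')^{d-1},\qquad i=0,1,2 .
\]
The balls corresponding to a finite subfamily $\mathcal F_l'\subset\mathcal F_l$ cover the compact set $\Gamma(\{\psi\ge l\delta\})$, and $\mathcal F_l'$ is empty for large $l$. Set $\cB=\delta+\delta\sum_l\sum_{P'\in\mathcal F_l'}\beta_{P'}$. Then $\cB\circ\Gamma\ge\delta+\delta\lfloor\psi/\delta\rfloor\ge\psi$. The integral bound follows from~\eqref{eq:coarea} and~\eqref{eq:boxing}.
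\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(i) For $t>0$, apply Lemma~\ref{lem:scheme} and Corollary~\ref{cor}(c) with $\delta=\sqrt h$. At $t=0$ the error is at most $C\cD h$.

\smallskip
(ii) Let $\kappa$ and $\phi\ge0$ be $\CC^2$ functions with $\kappa\ge u_b$ on $\Sigma\cap\spt\phi$. For $r>0$, the function $\min\{1,(u_\eps-\kappa)^+/r\}\,\phi$ belongs to $\LL^2(0,T;\mathbf H^1_0(\Omega))$. Use it to test the equation for $u_\eps-\kappa$, and let $r\to0$. Two terms contain the derivative of the truncation. The viscous one has a favourable sign. The convective one is bounded by $L_f\int_{\{0<u_\eps-\kappa<r\}}|\nabla(u_\eps-\kappa)|\,\phi$, which tends to $0$. Since $(u_\eps-\kappa)^+\nabla\phi$ vanishes on $\Sigma$, one more integration by parts gives
\begin{equation}\label{eq:kato}
\cM_\kappa^+(u_\eps,\phi,\tau)\ge\int_{Q_\tau}\Bigl\{\mathbf 1_{\{u_\eps>\kappa\}}\bigl(\partial_t\kappa+\partial_uf(X,\kappa)\cdot\nabla\kappa-\eps\Delta\kappa\bigr)\phi-\eps\,(u_\eps-\kappa)^+\Delta\phi\Bigr\}
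\end{equation}
for all $\tau\in\,]0,T]$. Here $\cM_\kappa^+$ is~\eqref{eq:M} with $k$ replaced by $\kappa(X)$ and with $\sgn^+0=0$.

First take $\phi=1$ and $\kappa=\cU(t)$. Since $\cU'\ge\mathcal C_1+\mathcal C_2\,\cU\ge(g-\dv f)(X,\cU)$, we get
\[
\int_\Omega(u_\eps(\tau)-\cU(\tau))^+\le\|\partial_ug\|_{\LL^\infty}\int_{Q_\tau}(u_\eps-\cU)^+ .
\]
So $u_\eps\le\cU$, and symmetrically $u_\eps\ge-\cU$. We may therefore assume that $\delta:=\sqrt\eps\le\delta_0$. By Corollary~\ref{cor}(c), it is enough to prove~\eqref{eq:adm} for $u_\eps$ with defect $C\cD\delta$. We treat the sign $+$.

Let $\phi\in\mathcal T_Z$, so that $\eps|\Delta\phi|\le C$. If $\spt\phi$ does not meet $\Sigma$, then~\eqref{eq:kato} holds for every constant $\kappa$, and~\eqref{eq:adm} follows with $m=0$.

Otherwise, there are an index $i\ge1$ and a closed cube $P\subset[0,T]\times O_i'$ of side $4\delta$ such that
\[
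\Sigma\cap\spt\phi\subset\Gamma_i(P)\subset B_Z,\qquad\text{where }\Gamma_i(t,x')=(t,x',\gamma_i(x')).
\]
The second inclusion is ensured by the choice of $R$. For $|k|\le\bar\cU$, apply Lemma~\ref{lem:barrier} to $\psi=(b_i-k)^+$, and take $\kappa=k+\cB$ in~\eqref{eq:kato}.

We compare $\cM_k^+$ with $\cM_\kappa^+$. The first two integrands differ by at most $C\cB/\delta$. The third ones are both bounded by $C\le C\cB/\delta$, because $|\kappa|\le\bar\cU$ where $u_\eps>\kappa$. The terms at $t=0$ and $t=\tau$ differ by at most $2\int|\partial_t(\cB\phi)|$ in total. Since $\eps\le\delta$, we conclude that
\begin{align*}
-\cM_k^+(u_\eps,\phi,\tau)&\le C\int_{Q_\tau\cap B_Z}(u_\eps-k)^++C\int_{B(Z,2\delta)}\bigl(\delta^{-1}\cB+|D\cB|+\delta\,|D^2\cB|\bigr)\\
&\le C\int_{Q_\tau\cap B_Z}(u_\eps-k)^++C\int_{\Sigma\cap B_Z}(u_b-k)^++C\delta\int_P(1+|Db_i|).
\end{align*}
This is~\eqref{eq:adm}, where $m$ is the sum over $i$ of the images under $\Gamma_i$ of the measures $C\delta(1+|Db_i|)\dd t\dd x'$ on $]0,T[\,\times O_i'$. Its mass is at most $C\cD\delta$.

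\smallskip
(iii) We may assume that $0<\delta:=\sqrt{\|\mu\|}\le\delta_0$. Let $\tau$ be a Lebesgue point of $t\mapsto v(t)\in\LL^1(\Omega)$ at which the monotone function $t\mapsto\mu(\HH_t)$ has a finite derivative $\dot\mu(\tau)$. Along a sequence $r\to0$, the restrictions of $\mu/r$ to $[\tau,\tau+r[\,\times\R^d$ converge weakly to a measure $\mu_\tau$ of mass at most $\dot\mu(\tau)$.

Multiply $\phi\in\mathcal T_Z$ by a smooth function of $t$ that decreases from $1$ to $0$ on $[\tau,\tau+r]$, with slope at most $2/r$ in modulus. Insert the product in~\eqref{eq:approx} and let $r\to0$. We obtain~\eqref{eq:adm} with $m=2\mu/\delta+2\mu_\tau$. The defect $\sigma(\tau)=2\|\mu\|/\delta+2\dot\mu(\tau)$ satisfies $\|\sigma\|_{\LL^1}\le C\delta$, and Corollary~\ref{cor}(a) and (b) complete the proof.
\end{proof}

\end{document}
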